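\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm, right=2cm, top=2cm]{geometry}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\X{\mathbb{X}}
\def\Gm{\mathbb{G}_m}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\a{\alpha}
\def\ga{\gamma}
\def\ug{\underline{\gamma}}
\def\un{\underline{n}}
\def\bd{\mathbf{d}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\bM{\mathbf{M}}
\def\bF{\mathbf{F}}
\def\Nil{\mathbf{Nil}}
\def\PG{\overline{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theo}{\bf{Theorem}}[section]
\newtheorem{lem}[theo]{Lemma}
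\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Positivity of Kac polynomials for canonical algebras]{Positivity of Kac polynomials for canonical and quasi-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the polynomials counting absolutely indecomposable modules over a canonical algebra or a squid algebra have nonnegative coefficients, as conjectured by Plamondon and Schiffmann. More generally, we obtain polynomiality and positivity for all split quasi-tilted algebras, and we bound each coefficient by the corresponding one for the underlying hereditary category. As an application, the genus zero polynomials of Hausel, Letellier and Rodriguez-Villegas have nonnegative coefficients whenever one of the partitions has a part equal to one.
\end{abstract}

\maketitle

\section{Introduction}

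By a theorem of Kac \cite{Kac}, the absolutely indecomposable representations of a quiver over $\mathbb{F}_q$ with a given dimension vector are counted by a polynomial in $q$. Kac conjectured that its coefficients are nonnegative. This was established by Crawley-Boevey and Van den Bergh \cite{CBVdB} for indivisible dimension vectors, and by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV2} in general. Other proofs were found in \cite{Da1} and \cite{DGT}, and versions for certain Serre subcategories in \cite{Da2}.

Much less is known for quivers with relations. Plamondon and Schiffmann proved in \cite[Thm.~1.1]{PS} that the absolutely indecomposable modules of dimension $\bd$ over an \textit{almost concealed-canonical algebra} $C$ are counted by a polynomial $A_{\bd,C}\in\Z[x]$. These algebras have global dimension at most two, and include the canonical and the squid algebras. They conjectured that $A_{\bd,C}\in\N[x]$ (\cite[Conj.~5.5]{PS}, where this is phrased in terms of the torsion pair of a tilting sheaf).

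In this paper we prove their conjecture. Our result covers the larger class of \textit{split quasi-tilted algebras}, defined in Section~3. This class also contains the algebras tilted from quivers, and it contains a model of every connected quasi-tilted algebra over $\overline{\mathbb{F}}_p$. Such an algebra $C$ comes with a derived equivalence to a category $\cH$ of quiver representations or of coherent sheaves on a weighted projective line, by which we identify the two Grothendieck groups. We denote by $A_{\a,\cH}$ the Kac polynomials of $\cH$, and we write $P\preceq P'$ if $P'-P\in\N[x]$.

\begin{theo}\label{T:main}
Let $C$ be a split quasi-tilted algebra over a finite field $k$, for instance any almost concealed-canonical algebra, and let $\bd\neq 0$ be a dimension vector. There is a polynomial
$$A_{\bd,C}\in\N[x]$$
whose value at $|l|$, for each finite extension $l$ of $k$, is the number of isomorphism classes of absolutely indecomposable $C\otimes_k l$-modules of dimension $\bd$. It vanishes unless one of $\pm\bd$ is the class $\a$ of an object of $\cH$, and in that case $A_{\bd,C}\preceq A_{\a,\cH}$.
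\end{theo}

We deduce this from Theorem~\ref{T:torsion}, which says that the Kac polynomials of the torsion class generated by a rigid object of $\cH$ are positive and increase coefficientwise with the torsion class. In Section~6 this monotonicity yields cases of the positivity conjectured in \cite{HLRV1} for the two-variable polynomials $\mathbb{H}_{\mu}$.

After \cite{PS}, the closest results are those of Dobrovolska, Ginzburg and Travkin \cite{DGT} and of Mellit \cite{Me2}. The first paper expresses the number of absolutely indecomposable objects as an alternating sum of Frobenius traces in great generality. Its purity statements rest on semi-projective moduli spaces, and concern all representations of a quiver or all parabolic bundles. Since purity does not pass to open subsets, they do not apply to a torsion class. The second paper gives a closed formula for certain truncated counts of parabolic bundles, from which positivity is not visible.

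Our proof has two steps. In Section~4 we show that the stack of objects of the torsion class with a nilpotent endomorphism has pure cohomology. We use the Jordan stratification of \cite{Sch,PS}, an approximation by Quot schemes in the spirit of \cite{BGL}, and the diagonal argument of \cite{ES}. In Section~5 we find inside this cohomology a finite-dimensional subspace whose Poincar\'e polynomial is the Kac polynomial. The detection of indecomposables by a generic character of the determinant is borrowed from \cite{Let}, and the decomposition of the inertia stack according to eigenvalues appears in \cite{DGT}. The main new point is a depth argument, modelled on the Atiyah--Bredon sequence for torus actions (see \cite{AFP}), which removes the need for a coarse moduli space.

\vspace{.1in}

\section{Recollections on hereditary categories and their moduli stacks}

\vspace{.1in}

\paragraph{\textbf{2.1.}} Let $k$ be a field. Throughout, $\cH$ is either the category $mod(kQ)$ for a finite acyclic quiver $Q$, or the category $Coh(\X)$ for a weighted projective line $\X$ with weights $p_1,\ldots,p_N$ at points $\lambda_1,\ldots,\lambda_N\in\mathbb{P}^1(k)$. We write $K_0$ for its Grothendieck group and $\langle\,,\rangle$ for the Euler form. As $\Ext^2$ vanishes, the functor $\Ext^1$ is right exact in each variable.

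For $Coh(\X)$ we use the notation and the basic results of \cite{GL}. The line bundles $\cO(\vec u)$ are indexed by the group generated by $\vec x_1,\ldots,\vec x_N$ and $\vec c$, with $p_i\vec x_i=\vec c$. Serre duality reads $\Ext^1(M,M')^*=\Hom(M',\tau M)$, where $\tau M=M(\vec\omega)$. An indecomposable sheaf is a vector bundle or a torsion sheaf. The class $\delta$ of an ordinary rational point satisfies $\langle M,\delta\rangle=rank(M)$. The torsion sheaves at $\lambda_i$ are the nilpotent representations of a cyclic quiver. Hence a rank zero class outside $\Z\delta$ carries at most one indecomposable over $\overline{k}$, and this sheaf is defined over $k$. We put $T_{can}=\bigoplus_{0\leq\vec u\leq\vec c}\cO(\vec u)$.

The indecomposable summands of $kQ$, resp.\ of $T_{can}$, form a full exceptional sequence $E_1,\ldots,E_h$ in $D^b(\cH)$.

\vspace{.1in}

\paragraph{\textbf{2.2.}} In both cases $\cH$ is the category of coherent modules over a sheaf of algebras $\mathcal{A}$, either on a point or on $\mathbb{P}^1$. For $Coh(\X)$ one can take the hereditary order of endomorphisms of a trivial bundle which preserve a coordinate flag with $p_i$ nonzero steps at each $\lambda_i$ (see \cite{CI}). This makes sense over any noetherian base over which the $\lambda_i$ are disjoint sections, and so do the following standard facts. A \textit{family} always means a flat family.

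For two families $L,L'$ over a scheme, $\RHom(L,L')$ is a perfect complex of amplitude $[0,1]$ on that scheme, compatible with base change. In particular the class of $L$, which we identify with the tuple $(\langle E_j,L\rangle)_j$, is locally constant. The stack $\mathbf{Ext}(L,L')$ of extensions $0\to L'\to M\to L\to 0$ is a vector bundle stack of rank $-\langle L,L'\rangle$. The stack $\bM_\a$ of objects of class $\a$ is smooth of pure dimension $-\langle\a,\a\rangle$ over the base. The quotients of a given class of a given family form a projective scheme, closed in Grothendieck's Quot scheme.

\vspace{.1in}

\paragraph{\textbf{2.3.}} Let now $k=\mathbb{F}_q$, and let $\ell$ be a prime not dividing $q$. For a stack $\mathbf{Y}$ of finite type over $k$ we put $H^i_c(\mathbf{Y})=H^i_c(\mathbf{Y}_{\overline k},\Ql)$. We only need this for quotients of varieties by connected linear groups. The trace formula holds for such stacks, and $H^i_c(\mathbf{Y})$ has weights at most $i$ (see \cite{Be,Sun}).

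We call $\mathbf{Y}$ \textit{Tate} if $H^i_c(\mathbf{Y})=0$ for odd $i$ and all Frobenius eigenvalues on $H^{2i}_c(\mathbf{Y})$ are equal to $q^i$. We then put $P(\mathbf{Y})=\sum_i\dim H_c^{2i}(\mathbf{Y})\,x^i\in\N((x^{-1}))$. A stack with a finite filtration by closed substacks whose successive differences are Tate is itself Tate, and $P$ is additive. A torsor under a vector bundle stack of rank $e$ over a Tate stack $\mathbf{Y}$ is Tate, with series $x^eP(\mathbf{Y})$.

Let $G=GL_n$ and $\PG=PGL_n$. If one of these groups acts on a variety $Y$, the graded dual $H_c(-)^\vee$ of the cohomology of the quotient stack is the equivariant Borel--Moore homology of $Y$. It is a finitely generated graded module over the polynomial ring $H^*(BG)$, resp.\ $H^*(B\PG)$. So if $[Y/G]$ is Tate, then $P([Y/G])$ is a rational function, whose value at $|l|$ is the volume of $[Y/G](l)$ for any finite extension $l$ of $k$. Finally, if $\PG$ acts on $Y$, the isogeny $G\to\PG\times\Gm$ gives
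\begin{equation}\label{E:centre}
H_c([Y/G])=H_c([Y/\PG])\otimes H_c(B\Gm),\qquad H_c([Y/G])^\vee\simeq H_c([Y/\PG])^\vee\otimes\Ql[c_1].
\end{equation}
The second isomorphism holds up to a shift, and is linear over $H^*(BG)=H^*(B\PG)[c_1]$.

\vspace{.2in}

\section{Rigid objects and quasi-tilted algebras}

\vspace{.1in}

\paragraph{\textbf{3.1.}} An object $R\in\cH$ is \textit{rigid} if $\Ext^1(R,R)=0$. Let $\Gen(R)$, resp.\ $\Cogen(R)$, be the full subcategory of quotients, resp.\ of subobjects, of the objects $R^m$, $m\geq0$. We use the same notation after extending the field.

If $M\in\Gen(R)$ then $\Ext^1(R,M)=0$. It follows that $\Gen(R)$ is closed under extensions as well as quotients. Dually, $\Ext^1(M,R)=0$ for $M\in\Cogen(R)$, and $\Cogen(R)$ is closed under extensions and subobjects. Let $\cC$ be one of these two categories, and define accordingly
$$V(M)=\Hom(R,M)\qquad\text{or}\qquad V(M)=\Hom(M,R)^*.$$
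This is a faithful linear functor on $\cC$. The dimension of $V(M)$ is a linear function $n(\a)$ of the class $\a$ of $M$. Let $K_0^+(\cC)$ be the monoid of classes of objects of $\cC$ over $\overline k$.

\begin{lem}\label{L:present}
Let $\a\in K_0^+(\cC)$. The objects of $\cC$ form an open substack $\bM^\cC_\a$ of $\bM_\a$, on which $V$ is a vector bundle. The frame bundle $X_\a$ of $V$ is a quasi-projective scheme, so that $\bM^\cC_\a=[X_\a/GL_{n(\a)}]$ is of finite type. There are only finitely many ways to write $\a$ as a sum of nonzero elements of $K_0^+(\cC)$.
\end{lem}
\begin{proof}
Let $\cC=\Gen(R)$ and $n=n(\a)$. On the open substack where $\Ext^1(R,M)=0$, the spaces $V(M)$ form a vector bundle. There, $\cC$ is defined by the surjectivity of $V(M)\otimes R\to M$, which is an open condition. This surjectivity also shows that $V$ is faithful on families. The frame bundle is the open subscheme of the scheme of quotients $R^n\to M$ on which $k^n\to\Hom(R,M)$ is bijective. For $\Cogen(R)$ one uses subobjects of $R^n$ instead.

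The stack of pairs $(M,e)$ with $M\in\bM^\cC_\a$ and $e\in\End(M)$ idempotent is of finite type, and the class of $eM$ is locally constant on it. As $n(\beta)\geq1$ for nonzero $\beta\in K_0^+(\cC)$, the last assertion follows.
\end{proof}

\vspace{.1in}

\paragraph{\textbf{3.2.}} A rigid object $T$ is \textit{tilting} if it generates $D^b(\cH)$. In that case
\begin{equation}\label{E:tilt}
\Gen(T)=\{M\;|\;\Ext^1(T,M)=0\},\qquad \Cogen(\tau T)=\{M\;|\;\Hom(T,M)=0\},
\end{equation}
and $\tau T$ is rigid. For quivers, where $\tau$ is the Auslander--Reiten translation, see \cite[Ch.~VI]{ASS}. For sheaves, if $\Ext^1(T,M)=0$ then the cokernel of $\Hom(T,M)\otimes T\to M$ is killed by $\RHom(T,-)$, hence is zero. This gives the first equality. The dual argument gives $\Cogen(T)=\{M\;|\;\Ext^1(M,T)=0\}$, and the second equality follows by Serre duality.

The next lemma is a variant of Bongartz's completion.

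\begin{lem}\label{L:Bongartz}
Let $\cH=Coh(\X)$, let $E$ be a rigid sheaf and let $\a\in K_0$.
\begin{enumerate}
\item[i)] There are rigid sheaves $R,R'$ with $\Gen(R)\subset\Gen(R')$ such that any indecomposable $M$ of class $\a$ over $\overline k$ lies in $\Gen(R')$, and lies in $\Gen(R)$ if and only if $\Ext^1(E,M)=0$.
\item[ii)] If $rank(\a)>0$, the same is true for $\Cogen$ and the condition $\Hom(E,M)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Serre duality, a vector bundle decomposes as soon as two consecutive slopes of its Harder--Narasimhan filtration differ by more than $deg(\cO(\vec\omega))$. So the slopes occurring in indecomposable bundles of class $\a$ are bounded.

i) By this bound and (\ref{E:tilt}), for $R'=T_{can}(-m\vec c)$ with $m\gg0$ the category $\Gen(R')$ contains $E$ and all indecomposables of class $\a$. Choose an extension
$$0\to R'\to B\to E^e\to0$$
for which $\Hom(E,E^e)\to\Ext^1(E,R')$ is onto, and put $R=B\oplus E$. Then $\Ext^1(E,R)=0$. Since $R\in\Gen(R')$, we also have $\Ext^1(R',R)=0$. Hence $R$ is rigid. If $M\in\Gen(R)$ then $\Ext^1(E,M)=0$. Conversely, let $M\in\Gen(R')$ satisfy $\Ext^1(E,M)=0$. Every map $R'\to M$ then extends to $B$, so $M\in\Gen(R)$.

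ii) Here $M$ is a bundle, so we may discard the torsion summand of $E$. The condition reads $\Ext^1(M,\tau E)=0$. For $R'=T_{can}(m\vec c)$ with $m\gg0$, the category $\Cogen(R')$ contains $\tau E$ and all indecomposables of class $\a$. Now reverse the arrows in i), using an extension $0\to(\tau E)^e\to B\to R'\to0$ and $R=B\oplus\tau E$.
\end{proof}

\vspace{.1in}

\paragraph{\textbf{3.3.}} We call a $k$-algebra \textit{split quasi-tilted} if it has the form $C=\End(T)$, where either
\begin{enumerate}
\item[a)] $T$ is a tilting object of $mod(kQ)$, or
\item[b)] $T=T_+\oplus T_-[-1]$ is a tilting complex in $D^b(Coh(\X))$, with $T_+$ a sheaf and $T_-$ a torsion sheaf whose support is disjoint from that of the torsion part $T_+^{tor}$ of $T_+$.
\end{enumerate}
The almost concealed-canonical algebras are those of type b) with $T_-=0$.

The name is justified by the following classification, which is not used in our proofs. Over an algebraically closed field, a connected quasi-tilted algebra in the sense of \cite{HRS} is tilted or of canonical type \cite{Ha}. It is tilted if it is representation-finite \cite{HRS}, and it has the form b) if it is representation-infinite of canonical type \cite{LS}. Thus any connected quasi-tilted algebra over $\overline{\mathbb{F}}_p$ comes from a split one over a finite field.

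The functor $\RHom(T,-)$ is an equivalence $D^b(\cH)\simeq D^b(mod(C))$ compatible with field extensions, and every indecomposable object of $D^b(\cH)$ is a shift of an object of $\cH$. We obtain the following description.

\begin{lem}\label{L:modules}
Absolutely indecomposable $C$-modules correspond bijectively to absolutely indecomposable objects $M\in\cH$ such that $\RHom(T,M)$ is concentrated in a single degree $j$. The class of the module is $(-1)^j$ times that of $M$.
\end{lem}

\vspace{.2in}

\section{Cohomology of the stacks $\Nil^\cC_\a$}

\vspace{.1in}

In the rest of the paper $k=\mathbb{F}_q$. We fix a rigid object $R$, and we let $\cC$ be $\Gen(R)$ or $\Cogen(R)$. Let $\Nil^\cC_\a$ be the stack of pairs $(M,\theta)$ with $M\in\bM^\cC_\a$ and $\theta\in\End(M)$ nilpotent. By Lemma~\ref{L:present}, it is the quotient of a quasi-projective scheme by $GL_{n(\a)}$.

\begin{theo}\label{T:pure}
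The stack $\Nil^\cC_\a$ is Tate for every $\a$.
\end{theo}

We write the proof for $\Gen(R)$, and treat $\Cogen(R)$ in \textbf{4.3}.

\vspace{.1in}

\paragraph{\textbf{4.1.}} For a sequence of classes $\ug=(\ga_1,\ldots,\ga_s)$, let $\bF_{\ug}$ be the stack of chains of epimorphisms
$$L_1\stackrel{d_1}{\twoheadrightarrow}L_2\stackrel{d_2}{\twoheadrightarrow}\cdots\twoheadrightarrow L_s,\qquad L_i\in\bM^\cC_{\ga_i}.$$
It is projective over $\bM^\cC_{\ga_1}$, hence of finite type. It is open in an iterated vector bundle stack over $\prod_i\bM_{\ga_i-\ga_{i+1}}$ (with $\ga_{s+1}=0$), hence smooth and equidimensional.

Let $Z_{\ug,m}$ be the projective scheme of chains of quotients $R^m\twoheadrightarrow L_1\twoheadrightarrow\cdots\twoheadrightarrow L_s$ with classes $\ug$. It is the open substack of surjective maps in the vector bundle $\Hom(R^m,L_1)=V(L_1)^m$ over $\bF_{\ug}$. So it is smooth and equidimensional too. For quivers, the argument below is that of \cite{CEFR} (for $s=1$) and \cite{Mak}.

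\begin{prop}\label{P:quot}
The scheme $Z=Z_{\ug,m}$ is Tate.
\end{prop}
\begin{proof}
Put $E=R^m$. On $Z\times Z$, let $L_i$ and $L'_i$ be the two universal chains, and let $K_i=\Ker(E\to L_i)$. At every point, $\Ext^1(K_i,L'_j)$ is a quotient of $\Ext^1(E,E)=0$. We thus have a map of vector bundles
$$\partial:\bigoplus_{i\leq s}\Hom(K_i,L'_i)\to\bigoplus_{i<s}\Hom(K_i,L'_{i+1}),\qquad (f_i)_i\mapsto(f_{i+1}|_{K_i}-d'_if_i)_i.$$

We claim that $\partial$ is onto. In view of the exact sequences $\Hom(E,L'_j)\to\Hom(K_i,L'_j)\to\Ext^1(L_i,L'_j)\to0$, it suffices to check at each point that the two induced maps
$$\bigoplus_{i\leq s}\Hom(E,L'_i)\to\bigoplus_{i<s}\Hom(E,L'_{i+1}),\qquad\bigoplus_{i\leq s}\Ext^1(L_i,L'_i)\to\bigoplus_{i<s}\Ext^1(L_i,L'_{i+1})$$
are onto. For the first map, solve for $f_2,f_3,\ldots$ in turn. For the second, solve in decreasing order of $i$, using the surjectivity of $\Ext^1(L_i,L'_i)\to\Ext^1(L_i,L'_{i+1})$.

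Hence $\mathcal{W}=\Ker(\partial)$ is a vector bundle, whose rank depends only on the classes. Its fibre at $(z,z)$ is the tangent space $T_zZ$, so this rank is $\dim Z$. The compositions $K_i\to E\to L'_i$ define a section of $\mathcal{W}$. It vanishes on a family exactly when each $E\to L'_i$ factors through $L_i$. Since the classes agree, the zero scheme is the diagonal $\Delta$. Therefore $[\Delta]=c_{\dim Z}(\mathcal{W})$.

Next let $K$ be a family over $Z$. Replace $K$ by the cone of $E_h\boxtimes\RHom(E_h,K)\to K$, then do the same with $E_{h-1},\ldots,E_1$. The fibres of the resulting complex are right orthogonal to all the $E_j$, so this complex is zero. Thus $K$ is an iterated extension of complexes $E_j\boxtimes\mathcal{G}_j$ with $\mathcal{G}_j$ perfect on $Z$. Applied to the $K_i$, this shows that $[\mathcal{W}]$ lies in the image of $K_0(Z)\otimes K_0(Z)\to K_0(Z\times Z)$.

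Consequently $[\Delta]=\sum_j a_j\times b_j$, where the $a_j,b_j$ are classes of algebraic cycles over $k$ with rational coefficients. As $\Delta$ acts as the identity on $H^*(Z)$, the $b_j$ span $H^*(Z)$. So $Z$ is Tate.
\end{proof}

\begin{lem}\label{L:approx}
The stack $\bF_{\ug}$ is Tate, and $P(\bF_{\ug})=\lim_{m\to\infty}x^{-m\,n(\ga_1)}P(Z_{\ug,m})$ coefficientwise.
\end{lem}
\begin{proof}
Put $n=n(\ga_1)$. If $m$ vectors span $V(L_1)$, the corresponding map $R^m\to L_1$ is onto. So the complement of $Z_{\ug,m}$ in the vector bundle $V(L_1)^m$ has codimension at least $m-n+1$. For fixed $i$ and $m\gg0$ we get $H^i_c(\bF_{\ug})\simeq H^{i+2mn}_c(Z_{\ug,m})(mn)$.
\end{proof}

\vspace{.1in}

\paragraph{\textbf{4.2.}} To a pair $(M,\theta)$ we attach the chain $L_i=\theta^{i-1}M/\theta^iM$, with maps induced by $\theta$. For a sequence $\ug$ of nonzero classes with sum $\a$, let $\Nil_{\ug}$ be the stack of families in $\Nil^\cC_\a$ such that all $M/\theta^iM$ are flat and $L_i$ has class $\ga_i$. The finitely many nonempty $\Nil_{\ug}$ are open and closed in the strata of the common flattening stratification of the sheaves $M/\theta^iM$. By semicontinuity of Hilbert polynomials they are, up to nilpotents, the successive differences of a filtration of $\Nil_\a^\cC$ by closed substacks.

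The following is a form of \cite[Prop.~3.1]{Sch} and \cite[Prop.~5.4]{PS}. We include a proof because we need its dual as well.

\begin{lem}\label{L:Jordan}
The morphism $\Nil_{\ug}\to\bF_{\ug}$ is a composition of torsors under vector bundle stacks, of total rank $-\sum_{i<s}\langle\ga_i,\ga_{i+1}\rangle$.
\end{lem}
\begin{proof}
For $s=1$ it is an isomorphism. For $s>1$ put $\ug'=(\ga_2,\ldots,\ga_s)$. By induction it is enough to consider the morphism
\begin{equation}\label{E:step}
\Nil_{\ug}\to\Nil_{\ug'}\times_{\bF_{\ug'}}\bF_{\ug}
\end{equation}
which remembers $M'=\theta M$, $\theta'=\theta|_{M'}$ and $d_1:L_1\twoheadrightarrow L_2=M'/\theta'M'$.

A point in the fibre is an extension $0\to M'\to M\to L_1\to0$, together with a map $M\to M'$ which restricts to $\theta'$ and induces $d_1$. Indeed, such a map is automatically onto, and $M\in\cC$ because $\cC$ is closed under extensions. Now $L_1\times_{L_2}M'$ is an extension of $L_1$ by $\theta'M'$. Giving the map $M\to M'$ amounts to identifying this extension with the pushout of $M$ along $M'\twoheadrightarrow\theta'M'$. Hence (\ref{E:step}) is a base change of the pushout morphism
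$$\mathbf{Ext}(L_1,M')\to\mathbf{Ext}(L_1,\theta'M').$$
Since $\Ext^2$ vanishes, the latter is a torsor under $\mathbf{Ext}(L_1,\Ker\theta')$. The class of $\Ker\theta'$ is $\ga_2$, so the rank is $-\langle\ga_1,\ga_2\rangle$.
\end{proof}

\vspace{.1in}

\paragraph{\textbf{4.3.}} \textit{Proof of Theorem~\ref{T:pure}.} For $\cC=\Gen(R)$, Lemmas~\ref{L:approx} and \ref{L:Jordan} show that $\Nil^\cC_\a$ is Tate, and that
\begin{equation}\label{E:series}
P(\Nil^\cC_\a)=\sum_{\ug}x^{-\sum_i\langle\ga_i,\ga_{i+1}\rangle}\lim_{m\to\infty}x^{-m\,n(\ga_1)}P(Z_{\ug,m}).
\end{equation}

Let now $\cC=\Cogen(R)$. The proofs of the two lemmas take place in the exact category of flat families, where we may reverse all arrows. Thus $L_i=\Ker\theta^i/\Ker\theta^{i-1}$, the stack $\bF_{\ug}$ classifies chains $L_s\subset\cdots\subset L_1$ in $\cC$ with flat quotients, and $M'=M/\Ker\theta$. The scheme $Z_{\ug,m}$ classifies chains of subobjects of $R^m$, and is open in the vector bundle $\Hom(L_1,R^m)$. Chains of subobjects are the same as chains of quotients, so Proposition~\ref{P:quot} applies to $Z_{\ug,m}$ as it stands. We get the same conclusion, with $\langle\ga_{i+1},\ga_i\rangle$ in (\ref{E:series}). \qed

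\vspace{.1in}

\paragraph{\textbf{4.4.}} The arguments of the next section require a large characteristic, which we now show can be arranged. By a \textit{nested pair} we mean an inclusion $\cC\subset\cC'$ of the form $\Gen(R)\subset\Gen(R')$ or $\Cogen(R)\subset\Cogen(R')$, with $R$ and $R'$ rigid.

\begin{lem}\label{L:char}
Given a nested pair over $k$, there are nested pairs over finite fields of arbitrarily large characteristic with the same quiver or weights, the same classes of $R$ and $R'$, and the same series $P(\Nil^\cC_\a)$ and $P(\Nil^{\cC'}_\a)$ for all $\a$.
\end{lem}
\begin{proof}
Lift the points $\lambda_i$, and hence $\mathcal{A}$, to the ring of Witt vectors $W(k)$. As $\Ext^2=0$, the objects $R$ and $R'$ have compatible flat lifts modulo all powers of the maximal ideal. By Grothendieck's existence theorem they lift to families over $W(k)$. These data descend to a finitely generated subring $S\subset W(k)$.

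The rigidity of $R$ and $R'$, the condition $R\in\cC'$ and the invertibility of $\ell$ are open conditions on $\mathrm{Spec}(S)$. They hold at the point given by $S\to k$, so after localizing $S$ we may assume that they hold everywhere. The description in \textbf{4.1} shows that the schemes $Z_{\ug,m}$ attached to $R$ or to $R'$ are smooth and projective over $S$. The Betti numbers of their geometric fibres are therefore constant, and by (\ref{E:series}) so are the series in question. Finally, $S$ is a finitely generated domain of characteristic zero, so it has finite residue fields of arbitrarily large characteristic.
\end{proof}

\vspace{.2in}

\section{Kac polynomials for torsion classes}

\vspace{.1in}

\paragraph{\textbf{5.1.}} For a finite extension $l$ of $k$, let $a^\cC_\a(l)$ be the number of isomorphism classes of absolutely indecomposable objects of $\cC$ of class $\a$ over $l$.

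\begin{theo}\label{T:torsion}
Let $R\in\cH$ be rigid, let $\cC$ be $\Gen(R)$ or $\Cogen(R)$, and let $\a\neq0$.
\begin{enumerate}
\item[i)] There is a polynomial $A^\cC_\a\in\N[x]$ such that $a^\cC_\a(l)=A^\cC_\a(|l|)$ for all finite extensions $l$ of $k$.
\item[ii)] For any nested pair $\cC\subset\cC'$ we have $A^\cC_\a\preceq A^{\cC'}_\a$.
\end{enumerate}
\end{theo}

By (\ref{E:tilt}), part i) contains \cite[Conj.~5.5]{PS}. The proof ends in \textbf{5.4}. We start from the identity
$$\sum_{\a}vol\big(\Nil^\cC_\a(\mathbb{F}_q)\big)z^\a=\exp\Bigg(\sum_{j\geq1}\sum_{\a\neq0}\frac{a^\cC_\a(\mathbb{F}_{q^j})}{j(q^j-1)}z^{j\a}\Bigg).$$
It is a consequence of the Krull--Schmidt property and of Galois descent; see \cite[Prop.~2.2]{Sch}, and \cite{Moz} for arbitrary linear stacks. It makes sense by Lemma~\ref{L:present}, and it also holds over every finite extension of $k$. Define rational functions $A^\cC_\a(x)$ by
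\begin{equation}\label{E:Exp}
\sum_\a P(\Nil^\cC_\a)z^\a=\Exp\Bigg(\frac{1}{x-1}\sum_{\a\neq0}A^\cC_\a(x)z^\a\Bigg),
\end{equation}
where $\Exp$ is the plethystic exponential. By Theorem~\ref{T:pure} and induction on $n(\a)$, we have $a^\cC_\a(l)=A^\cC_\a(|l|)$ for all $l$. It remains to identify $A^\cC_\a$ with a Poincar\'e polynomial.

\vspace{.1in}

\paragraph{\textbf{5.2.}} Fix a nested pair $\cC\subset\cC'$, possibly with $\cC=\cC'$. In \textbf{5.2}--\textbf{5.4}, the symbols $V$ and $n(\cdot)$ refer to the functor attached to $\cC'$. Fix a nonzero $\a\in K_0^+(\cC')$, put $n=n(\a)$, and let $X$ be the frame bundle of $V$ over $\bM^\cC_\a$. Thus $\bM^\cC_\a=[X/G]$ with $G=GL_n$, and the centre of $G$ acts trivially on $X$. We assume that
\begin{equation}\label{E:good}
\mathrm{char}(k)>n\qquad\text{and}\qquad n\text{ divides }q-1.
\end{equation}
Consider the variety
$$J=\{(y,g)\in X\times SL_n\;|\;gy=y\}.$$
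If $y$ lies over the object $M$, the fibre $J_y$ is the group of automorphisms of $M$ with determinant one on $V(M)$. The group $\PG$ acts on $J$ by $h(y,g)=(hy,hgh^{-1})$. This commutes with the action of the group $\mu_n$ of $n$th roots of unity given by $\zeta(y,g)=(y,\zeta g)$. We fix an injective character $\chi:\mu_n\to\Ql^\times$, denote isotypic components by a subscript, and set
$$\mathsf{H}^i=H^i_c([J/\PG])_\chi.$$

For a sequence $\un=(n_1,\ldots,n_r)$ of positive integers with sum $n$, put
$$D_{\un}=\Big\{t\in\Gm^r\;\Big|\;\prod_it_i^{n_i}=1\Big\},\qquad U_{\un}=\{t\in D_{\un}\;|\;t_i\neq t_j\text{ for }i\neq j\}.$$
The group $D_{\un}$ contains $\mu_n$ diagonally.

\begin{lem}\label{L:torus}
The following hold:
\begin{enumerate}
\item[i)] If $r\geq2$ and $D_{\un}$ acts on a variety $Y$ over $\overline k$, then $H_c(Y)_\chi=0$.
\item[ii)] For any $r$, the space $H_c(U_{\un})_\chi$ is concentrated in degree $r-1$, and all its Frobenius eigenvalues are equal to $1$.
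\end{enumerate}
\end{lem}
\begin{proof}
i) The group $D_{\un}$ has $\gcd(n_1,\ldots,n_r)<n$ connected components. So some $\zeta\neq1$ in $\mu_n$ lies in the identity component. It acts trivially on $H_c(Y)$, whereas $\chi(\zeta)\neq1$.

ii) For $r=1$ we have $U_{\un}=\mu_n$ and the claim is clear. For $r\geq2$, part i) gives $H^i_c(U_{\un})_\chi=H^{i-1}_c(D_{\un}\setminus U_{\un})_\chi$. The variety $D_{\un}\setminus U_{\un}$ is stratified, according to which coordinates coincide, by varieties $U_{\underline m}$ with $\underline m$ of length less than $r$. By induction, the eigenvalues on $H^i_c(U_{\un})_\chi$ are equal to $1$, and this space vanishes for $i>r-1$. It vanishes for $i<r-1$ because $U_{\un}$ is smooth and affine of dimension $r-1$.
\end{proof}

\begin{lem}\label{L:finite}
The space $\bigoplus_i\mathsf{H}^i$ is finite-dimensional. For any finite extension $l$ of $k$ we have $\sum_i(-1)^i\mathrm{Tr}(\mathrm{Fr}_l,\mathsf{H}^i)=a^\cC_\a(l)$.
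\end{lem}
\begin{proof}
Let $\pi:[J/\PG]\to[X/\PG]$ be the projection and let $\mathcal{P}=(\pi_!\Ql)_\chi$. Then $\mathsf{H}^i=H^i_c([X/\PG],\mathcal{P})$, and the stalk of $\mathcal{P}$ at a geometric point $y$ over $M$ is $H_c(J_y)_\chi$. If $M=M_1\oplus M_2$ with nonzero summands, then $J_y$ contains a subgroup $D_{(n_1,n_2)}\supset\mu_n$, and the stalk is zero by Lemma~\ref{L:torus}~i). If $M$ is indecomposable, then $J_y=\mu_n\times(1+\mathrm{rad}\End(M))$, and the stalk is the compactly supported cohomology of the affine space $\mathrm{rad}\End(M)$.

So the trace of Frobenius at $y\in X(l)$ is $|\Aut(M)|/(|l|-1)$ if $M$ is absolutely indecomposable, and zero otherwise. The isomorphism class of $M$ accounts for $|G(l)|/|\Aut(M)|$ points of $X(l)$, and $|\PG(l)|=|G(l)|/(|l|-1)$. The trace formula gives the second assertion.

For the first, note that the indecomposable locus is constructible. By the vanishing above, it suffices to show that $H_c([Y/\PG],\mathcal{P})$ is finite-dimensional for any locally closed $\PG$-stable $Y\subset X$ consisting of indecomposables. The stabilizers $\Aut(M)/\Gm$ of the points of $Y$ are unipotent. Hence a maximal torus $\overline T\subset\PG$ acts on $Y$ with trivial stabilizers, and $[Y/\overline T]$ is an algebraic space of finite type. Thus $H_c([Y/\overline T],\mathcal{P})$ is finite-dimensional. Up to a shift it contains $H_c([Y/\PG],\mathcal{P})$ as a direct summand, because $[Y/\overline T]$ is an affine bundle over a flag bundle over $[Y/\PG]$.
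\end{proof}

\vspace{.1in}

\paragraph{\textbf{5.3.}} Let $J^r\subset J$ be the locus where $g$ has exactly $r$ distinct eigenvalues. The unions $J^1\cup\cdots\cup J^r$ are closed, so there is a spectral sequence
\begin{equation}\label{E:ss}
E_1^{a,b}=H_c^{a+b}([J^{a+1}/\PG])_\chi\;\Longrightarrow\;\mathsf{H}^{a+b},\qquad0\leq a\leq n-1.
\end{equation}
Its differentials commute with Frobenius and with the action of $\Lambda=H^*(B\PG)$. The graded dual $\mathsf{B}_a=\bigoplus_b(E_1^{a,b})^*$ of the $a$th column is a finitely generated $\Lambda$-module. Depth is taken with respect to the ideal of elements of positive degree, the zero module having infinite depth.

\begin{lem}\label{L:strata}
The space $E_1^{a,b}$ vanishes for odd $b$, and for even $b$ its Frobenius eigenvalues are equal to $q^{b/2}$. The module $\mathsf{B}_a$ has depth at least $a$.
\end{lem}
\begin{proof}
Put $r=a+1$. Consider the morphism
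$$\rho:\bigsqcup_{\a_1+\cdots+\a_r=\a}U_{\un}\times\prod_{i=1}^r\Nil^\cC_{\a_i}\to[J^r/G],\qquad\big(t,(M_i,\theta_i)_i\big)\mapsto\Big(\bigoplus_iM_i,\;\bigoplus_it_i(1+\theta_i)\Big),$$
where the $\a_i\in K_0^+(\cC)$ are nonzero and $n_i=n(\a_i)$. We disregard nilpotents, which do not affect cohomology.

Let $\mathrm{Pol}^r$ be the variety of characteristic polynomials of elements of $SL_n$ with exactly $r$ distinct eigenvalues. The map $\bigsqcup_{\un}U_{\un}\to\mathrm{Pol}^r$, $t\mapsto\prod_i(u-t_i)^{n_i}$, is finite, and $\mathfrak{S}_r$ acts simply transitively on its geometric fibres. The morphism $\rho$ is its base change to $[J^r/G]$. Indeed, $V$ is faithful, so an automorphism $g$ of a family $M$ is killed by the characteristic polynomial of $V(g)$. A factorization of this polynomial into the coprime factors $(u-t_i)^{n_i}$ therefore splits $M$ canonically into summands, which lie in $\cC$ and on which $t_i^{-1}g-1$ is nilpotent.

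So $H_c([J^r/G])$ is the space of $\mathfrak{S}_r$-invariants in the cohomology of the source of $\rho$. There, $\mu_n$ acts only on the factors $U_{\un}$. Hence $H_c([J^r/G])_\chi$ is a direct summand of
\begin{equation}\label{E:summand}
\bigoplus_{\a_1+\cdots+\a_r=\a}H_c(U_{\un})_\chi\otimes\bigotimes_{i=1}^rH_c(\Nil^\cC_{\a_i}),
\end{equation}
compatibly with Frobenius and with $H^*(BG)$. The first assertion now follows from Lemma~\ref{L:torus}~ii), Theorem~\ref{T:pure} and (\ref{E:centre}).

By (\ref{E:centre}) again, $H_c(\Nil^\cC_{\a_i})^\vee$ is free over the polynomial ring in $c_1(V(M_i))$. These $r$ classes thus form a regular sequence on $\bigotimes_iH_c(\Nil^\cC_{\a_i})^\vee$, which has depth at least $r$ over $\bigotimes_iH^*(BGL_{n_i})$. The ring $H^*(BG)$ acts through a finite homomorphism to the latter ring, and restriction along a finite homomorphism preserves depth. So the dual of (\ref{E:summand}) has depth at least $r$ over $H^*(BG)$. The same is true of its direct summand $\mathsf{B}_a\otimes\Ql[c_1]$. Therefore $\mathsf{B}_a$ has depth at least $r-1$ over $\Lambda$.
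\end{proof}

We will use the acyclicity lemma \cite[Ch.~I, Lemme~1.8]{PeSz}:

\begin{lem}[Peskine--Szpiro]\label{L:PS}
Let $0\to\mathsf{B}_s\to\cdots\to\mathsf{B}_0$ be a complex of finitely generated modules over a noetherian local ring. Assume that for each $a\geq1$ the module $\mathsf{B}_a$ has depth at least $a$, and that the homology $H_a$ is zero or has depth zero. Then $H_a=0$ for all $a\geq1$.
\end{lem}

\begin{prop}\label{P:key}
The space $\mathsf{H}^i$ vanishes for odd $i$, and the Frobenius eigenvalues on $\mathsf{H}^{2i}$ are equal to $q^i$. Moreover
$$A^\cC_\a(x)=\sum_i\dim(\mathsf{H}^{2i})\,x^i\in\N[x].$$
\end{prop}
\begin{proof}
From the second page on, the differentials of (\ref{E:ss}) change $b$. They vanish by the first part of Lemma~\ref{L:strata}, so $E_2=E_\infty$. By Lemma~\ref{L:finite}, the total space of $E_2$ is then finite-dimensional. In other words, the complex
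$$0\to\mathsf{B}_{n-1}\to\cdots\to\mathsf{B}_1\to\mathsf{B}_0$$
dual to the first page has homology of finite length over $\Lambda$. By the second part of Lemma~\ref{L:strata}, we may apply Lemma~\ref{L:PS} to its localization at the graded maximal ideal. We find that $E_2^{a,b}=0$ for $a\geq1$.

Hence $\mathsf{H}^b$ is a subspace of $E_1^{0,b}$, which proves the first assertion. By Lemma~\ref{L:finite}, the Laurent polynomial $\sum_i\dim(\mathsf{H}^{2i})x^i$ agrees with $A^\cC_\a$ at all powers of $q$, so the two are equal. These values are integers, so no negative power of $x$ occurs.
\end{proof}

\noindent
\textbf{Remark.} Apart from Theorem~\ref{T:pure}, this argument uses neither smoothness nor global dimension. It applies to the modules of dimension $n<\mathrm{char}(k)$ over any finitely generated algebra whose stacks of modules with a nilpotent endomorphism are Tate, with $V$ the underlying vector space.

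\vspace{.1in}

\paragraph{\textbf{5.4.}} \textit{Proof of Theorem~\ref{T:torsion}.} We may assume that $\a\in K_0^+(\cC')$. By (\ref{E:Exp}), the rational functions $A_\a^\cC$ and $A_\a^{\cC'}$ are unaffected by the change of field in Lemma~\ref{L:char}, and by finite extensions. So we may also assume (\ref{E:good}). Part i) is then Proposition~\ref{P:key}.

For ii), let $J'$ be the analogue of $J$ for $\cC'$, formed with the same functor $V$. Then $J$ is open in $J'$, and we have an exact sequence
$$H_c^{2i-1}([(J'\setminus J)/\PG])_\chi\to H_c^{2i}([J/\PG])_\chi\to H_c^{2i}([J'/\PG])_\chi.$$
The first term has weights at most $2i-1$, while the second is pure of weight $2i$. So the second map is injective. We conclude by applying Proposition~\ref{P:key} to both $\cC$ and $\cC'$. \qed

\vspace{.1in}

\paragraph{\textbf{5.5.}} \textit{Proof of Theorem~\ref{T:main}.} A nonzero object of $\cH$ has nonzero class, so at most one of $\pm\bd$ is the class of an object. If neither is, the count vanishes by Lemma~\ref{L:modules}. Otherwise let $\a$ be this class. We must count the absolutely indecomposable $M$ of class $\a$ for which $\RHom(T,M)$ is concentrated in one degree $j$ with $\bd=(-1)^j\a$.

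In case a) of \textbf{3.3}, by (\ref{E:tilt}) these are the objects in $\Gen(T)$ if $\bd=\a$, and in $\Cogen(\tau T)$ if $\bd=-\a$. Since $\cH=\Gen(kQ)=\Cogen((kQ)^*)$, both assertions follow from Theorem~\ref{T:torsion}.

In case b), the cohomology groups of $\RHom(T,M)$ in degrees $-1,0,1$ are
$$\Hom(T_-,M),\qquad\Hom(T_+,M)\oplus\Ext^1(T_-,M),\qquad\Ext^1(T_+,M),$$
and the others vanish. By Lemma~\ref{L:Bongartz} and Theorem~\ref{T:torsion}, we are done whenever the condition on $M$ takes the form $\Ext^1(E,M)=0$ with $E$ rigid. If $rank(\a)>0$, the same goes for the form $\Hom(E,M)=0$. There are three cases.

Suppose that $rank(\a)>0$. Then $M$ is a bundle, so $\Hom(T_-,M)=0$ and $\dim\Ext^1(T_-,M)=-\langle T_-,\a\rangle$. If $\bd=\a$, the condition is $\Ext^1(T_+,M)=0$. If $\bd=-\a$, there is no such $M$ unless $\langle T_-,\a\rangle=0$, and then the condition is $\Hom(T_+,M)=0$.

Suppose that $\a\in\Z\delta$. As $T_+$ has positive rank, we have $\langle T_+,\a\rangle>0$, so $\Hom(T_+,M)\neq0$ and only $j=0$ can occur. As $\langle T_-,\a\rangle=0$, the space $\Hom(T_-,M)$ vanishes if and only if $\Ext^1(T_-,M)$ does. Since $M$ is torsion, the condition is $\Ext^1(T_+^{tor}\oplus T_-,M)=0$. The sheaf $T_+^{tor}\oplus T_-$ is rigid, because its two summands are rigid and have disjoint supports.

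In the remaining case $\a$ has rank zero and does not lie in $\Z\delta$. By \textbf{2.1}, both $A_{\bd,C}$ and $A_{\a,\cH}$ are then constants, equal to $0$ or $1$, and the assertions are clear. \qed

\vspace{.2in}

\section{Positivity of the polynomials $\mathbb{H}_\mu$}

\vspace{.1in}

We close with an application of Theorem~\ref{T:torsion}~ii) to Macdonald polynomials.

\vspace{.1in}

\paragraph{\textbf{6.1.}} Let $X_1,\ldots,X_N$ be sets of variables, with $N\geq1$, and let $\widetilde H_\nu$ be the modified Macdonald polynomials. Put
$$\Omega=\sum_\nu\frac{\prod_{i=1}^N\widetilde H_\nu[X_i;x,t]}{\prod_{s\in\nu}(x^{a(s)+1}-t^{l(s)})(x^{a(s)}-t^{l(s)+1})},$$
where $\nu$ runs over all partitions and $a(s),l(s)$ are the arm and leg lengths. For a tuple $\mu=(\mu^1,\ldots,\mu^N)$ of partitions of the same positive integer, let $\mathbb{H}_\mu(x,t)$ be the coefficient of the monomial $X^\mu=\prod_iX_i^{\mu^i}$ in $(x-1)(1-t)\Log\Omega$.

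For $x=z^2$ and $t=w^2$ this is the genus zero function of \cite{HLRV1}, which conjecturally gives the mixed Hodge polynomial of a generic character variety of the punctured sphere. It lies in $\Z[x,t]$ by \cite{Me1}, and \cite[Conj.~1.2.1]{HLRV1} predicts that it lies in $\N[x,t]$. Its specializations at $t=0$ and $t=1$ are known to be positive (see \cite{HLRV2} and \cite{Me2}).

\begin{theo}\label{T:HLRV}
If $m$ is a part of one of the partitions $\mu^i$, then $(1+t+\cdots+t^{m-1})\,\mathbb{H}_\mu(x,t)\in\N[x,t]$. In particular, $\mathbb{H}_\mu\in\N[x,t]$ as soon as some $\mu^i$ has a part equal to $1$.
\end{theo}

When all the parts exceed $1$, we do not obtain the positivity of $\mathbb{H}_\mu$ itself.

\vspace{.1in}

\paragraph{\textbf{6.2.}} \textit{Proof of Theorem~\ref{T:HLRV}.} Choose a weighted projective line $\X$ over a finite field with $N$ weighted points, where $p_i$ is at least the length of $\mu^i$. Vector bundles on $\X$ are the same as parabolic bundles on $\mathbb{P}^1$ (see \cite{Len}). The bundle underlying $M$ is its direct image $\underline M$, and the flag at $\lambda_i$ is given by the subsheaves $\underline{M(-j\vec x_i)}$ for $0\leq j\leq p_i$. The class of $M$ amounts to the degree of $\underline M$ together with the type of the flags. The type is the tuple of sequences of dimensions of the successive quotients.

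Put $\cC(\vec u)=\Cogen(\tau T_{can}(\vec u))$. Every line bundle summand of $T_{can}(\vec u)$ contains $\cO(\vec u)$ with torsion quotient. So by (\ref{E:tilt}), $\cC(\vec u)$ consists of the vector bundles with $\Hom(\cO(\vec u),M)=0$. In particular, $\cC(\vec c)\subset\cC(\vec c+\vec x_i)$ is a nested pair, and $\cC(\vec c)$ consists of the bundles for which $\underline M$ has no summand of positive degree. Let $A_{\mu,d}$ be the Kac polynomial of $\cC(\vec c)$ for type $\mu$ and degree $-d$. It vanishes for $d<0$.

Mellit computed the volumes of the stacks of such parabolic bundles with a nilpotent endomorphism. Over a finite field $l$, their generating series with weights $t^dX^\mu$ is $\Omega|_{x=|l|}$ (\cite[Sect.~5]{Me2}, see also \cite[Sect.~5.1]{CM}). Comparing with (\ref{E:Exp}), we get
\begin{equation}\label{E:Mellit}
\mathbb{H}_\mu(x,t)=(1-t)\sum_dA_{\mu,d}(x)\,t^d.
\end{equation}
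Since $\Omega$ is symmetric in each $X_i$, the polynomial $A_{\mu,d}$ does not depend on the order of the entries of $\mu^i$. We may thus assume that the first entry of $\mu^i$ is $m$.

The functor $M\mapsto M(-\vec x_i)$ is an equivalence $\cC(\vec c+\vec x_i)\simeq\cC(\vec c)$. It lowers the degree of $\underline M$ by $m$, and it permutes the entries of $\mu^i$ cyclically. So the Kac polynomial of $\cC(\vec c+\vec x_i)$ for type $\mu$ and degree $-d$ is $A_{\mu,d+m}$. Theorem~\ref{T:torsion} gives $A_{\mu,d}\preceq A_{\mu,d+m}$ for all $d\in\Z$. By (\ref{E:Mellit}),
$$(1+t+\cdots+t^{m-1})\,\mathbb{H}_\mu=\sum_d(A_{\mu,d}-A_{\mu,d-m})\,t^d$$
has nonnegative coefficients. \qed

\vspace{.2in}

\end{document}
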